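\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\Pv}{\mathbb{P}}
\newcommand{\Ev}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\Finv}{F_L^{(-1)}}
\newcommand{\dL}{\mathrm{d}_L}
\newcommand{\dG}{\mathrm{d}_G}

\begin{document}

\title{A short proof of the explosion dichotomy in scale-free percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider scale-free percolation on $\Z^d$ with infinite-variance degrees and independent, identically distributed edge-weights. Van der Hofstad and Komj\'athy found an integral test on the edge-weight distribution that decides whether the model explodes. In the absence of explosion, they also found the almost sure asymptotics of the time needed to reach graph distance $n$. We give a short, self-contained proof of this theorem, for all parameters and edge-weight distributions that it covers.

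The main difficulty is a sharp double-exponential bound on the growth of the graph. We derive it from one deterministic inequality between sums over self-avoiding paths, and one expectation that factorises. No exploration process, branching random walk or truncation of the vertex-weights is needed. The same tools give the asymptotics of the weighted distance between two far away vertices in the non-explosive case.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Introduction}
Can a message reach infinitely many people in finite time, although everyone has only finitely many contacts? If it cannot, how long does it need to get $n$ handshakes away from its source? When the number of contacts has infinite variance, two effects compete. The message finds ever larger hubs, and a larger hub has a faster best connection. What matters is whether the transmission times of these best connections are summable.

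\emph{Scale-free percolation}, introduced by Deijfen, van der Hofstad and Hooghiemstra \cite{DHH}, is a spatial random graph in which this picture can be made precise. Van der Hofstad and Komj\'athy \cite{HK} answered both questions for this model. Their criterion for \emph{explosion} agrees with the one of Amini, Devroye, Griffiths and Olver \cite{ADGO} for heavy-tailed branching random walks. Later, Komj\'athy and Lodewijks \cite{KL} determined distances in the explosive case. Komj\'athy, Lapinskas and Lengler \cite{KLL} studied transmission times that depend on the vertex-weights, and Jorritsma and Komj\'athy \cite{JK} established the dichotomy for preferential attachment.

The hard part of the theorem in \cite{HK} is to show that the neighbourhood of a vertex does not grow too fast. There, the exploration of the graph is coupled to a branching random walk in random environment \cite[Sections 2 and 8]{HK}. This walk is then controlled by an induction over generations and classes of vertex-weights \cite[Section 6]{HK}. The other established route to bounds of this kind is the truncated first moment method of Dereich, M\"onch and M\"orters \cite{DMM}, developed for spatial graphs by Gracar, Grauer and M\"orters \cite{GGM}. Since the expected number of paths is far too large, one chooses a sequence of thresholds, counts the paths whose vertex-weights stay below them, and separately bounds the probability that some path crosses a threshold.

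\subsection{Our contribution}
We give a new proof of the main theorem of \cite{HK}. Its probabilistic ingredients are Jensen's inequality, the union bound and the first Borel--Cantelli lemma. No result on random graphs or branching processes is assumed.

\emph{New techniques.} Let $A_n$ be the sum, over all self-avoiding $n$-step paths from the origin, of the product of the suitably normalised vertex-weights along the path. This single quantity bounds both the number of paths and the vertex-weights on them. Its mean is infinite for $n\ge1$. However, for suitable $\theta<1$ we have the deterministic inequality
\[
A_n^{\theta}\le A_{n-1}T_n,
\]
where $T_n$ is another path sum, whose mean grows at most exponentially. Taking logarithms and telescoping gives the sharp growth rate. This argument, which we have not seen elsewhere, replaces the coupling and the induction in \cite{HK}. It is closest in spirit to the path counting in \cite{DMM, GGM}, but there are no thresholds to choose and no exceptional paths to remove.

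The remaining ideas are known. Subadditivity of $t\mapsto t^\theta$ is the usual starting point of fractional moment estimates, and the normalisation $\theta^n\log A_n$ recalls the work of Davies \cite{Dav} on branching processes with infinite mean. Bounding passage times from below by the sum of the smallest edge-weights in each generation is the min-summability idea of \cite{ADGO}, as used in \cite{HK}. Climbing through layers of hubs goes back to \cite{CL, RN}, and our version is a lighter form of the greedy path in \cite{HK}, with nested balls in place of subdivided annuli.

\emph{Notation.} The Euclidean norm is $\|\cdot\|$. We abbreviate `almost surely' to a.s., and `with probability tending to one' to whp. A term $O(1)$ is bounded in the running index, by a finite constant that may depend on the fixed parameters \emph{and on the realisation}. For a random variable $L$ with distribution function $F_L$, and $q\in(0,1)$, let $\Finv(q):=\inf\{t: F_L(t)\ge q\}$. Whether or not $L$ has atoms,
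\begin{equation}\label{eq:quantile}
\Pv\big(L<\Finv(q)\big)\le q\le \Pv\big(L\le \Finv(q)\big).
\end{equation}

\subsection{The model and results}
Fix $d\ge1$ and $\lambda>0$. The \emph{vertex-weights} $(W_x)_{x\in\Z^d}$ are i.i.d.\ copies of a random variable $W\ge1$ with
\[
\Pv(W>t)=\ell(t)\,t^{-(\tau-1)},
\]
where $\tau>1$ and $\ell$ is slowly varying. Nearest neighbours in $\Z^d$ are always joined by an edge. Given the vertex-weights, every other pair $\{x,y\}$ is joined independently with probability
\[
1-\exp\big\{-\lambda W_xW_y/\|x-y\|^{\alpha}\big\}.
\]
Our standing assumption is that
\begin{equation}\label{eq:parameters}
\alpha>d\qquad\text{and}\qquad \gamma:=\alpha(\tau-1)/d\in(1,2),
\end{equation}
and we put $\xi:=1/(\gamma-1)>1$. The \emph{edge-weights} $L_e$ are i.i.d.\ copies of an arbitrary random variable $L$ with values in $[0,\infty)$, independent of the vertex-weights and the graph.

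We write $\dG$ for the graph distance, and $\dL(x,y)$ for the infimum of $\sum_{e\in\pi}L_e$ over all paths $\pi$ from $x$ to $y$. The closed balls in $\Z^d$ of radius $r$ around $x$ for $\|\cdot\|$, $\dG$ and $\dL$ are $B^2_r(x)$, $B^G_r(x)$ and $B^L_r(x)$. With $\Delta B_n^G(x):=\{y:\dG(x,y)=n\}$, the two hitting times of interest are\footnote{In \cite{HK}, $\tau_n(x)$ is written with $|B_t^L(x)|=n$. The two versions agree whenever the ball has exactly $n$ vertices at some time. The inequality, used also in \cite{JK}, is needed when several vertices are reached at once.}
\[
\tau_n(x):=\inf\{t\ge0: |B^L_t(x)|\ge n\},\qquad M_n(x):=\inf\{\dL(x,y): y\in\Delta B^G_n(x)\}.
\]
Their behaviour is described by
\[
\mathbf I(L):=\int_0^\infty \Finv\big(\exp\{-\e^s\}\big)\,\mathrm ds,\qquad S_n:=\sum_{k=1}^n\Finv\big(\exp\{-\xi^k\}\big).
\]

\begin{theorem}[Explosion dichotomy, {\cite[Theorem 1.1]{HK}}]\label{thm:main}
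Assume \eqref{eq:parameters} and fix $x\in\Z^d$.

(1) \emph{(Explosive part).} If $\mathbf I(L)<\infty$, then $\tau_n(x)$ and $M_n(x)$ converge a.s.\ to the same finite random variable $V_x$.

(2) \emph{(Conservative part).} If $\mathbf I(L)=\infty$, then a.s.\ $\tau_n(x)\to\infty$, $M_n(x)\to\infty$ and
\[
M_n(x)/S_n\to1.
\]
\end{theorem}

With little extra work we also recover the result of \cite{HK} on distances.

\begin{theorem}[Conservative distances, {\cite[Theorem 1.3]{HK}}]\label{thm:dist}
Assume \eqref{eq:parameters} and $\mathbf I(L)=\infty$, and let $N(x):=\lfloor\log\log\|x\|/\log\xi\rfloor$. Then $\dL(0,x)/(2S_{N(x)})\to1$ in probability as $\|x\|\to\infty$.
\end{theorem}

For $L\equiv1$, this says that $\dG(0,x)/\log\log\|x\|\to2/|\log(\gamma-1)|$ in probability.

\subsection{Organization of the paper}
Section \ref{s:sums} bounds the growth of the graph, and Section \ref{s:greedy} constructs a fast path. Section \ref{s:main} combines the two and completes the proof of Theorem \ref{thm:main}. Section \ref{s:dist} is only needed for Theorem \ref{thm:dist}.

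\subsection{Discussion and open problems}
The law of $W$ and the form of the connection probability enter only through \eqref{eq:tail} and \eqref{eq:p} below. In particular, the cases $\tau\le2$ and $\tau>2$ need not be separated, and slow variation can be weakened to $\ell(t)=t^{o(1)}$. We do not revisit the remaining results of \cite{HK}, such as those for $\gamma>2$.

Our growth bound loses an arbitrarily small amount in the rate, so it says nothing about the size of $M_n(x)-S_n$. For local limits of preferential attachment graphs, the corresponding difference is tight under a mild condition on $L$ \cite{JK}. It would be interesting to know whether an exponent $\theta$ that varies along the path can give this precision here. One may also ask for a version of the argument for the kernels in \cite{GGM} that are not of product form.

\section{Dominating path sums}\label{s:sums}
In this section the edge-weights play no role. As in \cite{KLL}, we pass to the normalised vertex-weights $U_x:=W_x^{d/\alpha}\ge1$, and we write $U$ for a generic copy. Since $\ell(t)=t^{o(1)}$,
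\begin{equation}\label{eq:tail}
\Pv(U>u)=u^{-\gamma+o(1)}\quad\text{as }u\to\infty,\qquad\text{so that}\qquad \Ev[U^s]<\infty\quad\text{for }s<\gamma.
\end{equation}
Let $p_z(u,v)$ be the probability of an edge between $x$ and $x+z$, given $U_x=u$ and $U_{x+z}=v$. Put $r:=(uv)^{1/d}\ge1$, $c_0:=1-\e^{-\lambda}$ and $C_0:=\max\{1,\lambda\}$. For all $z\ne0$, including nearest neighbours,
\begin{equation}\label{eq:p}
c_0\min\{1,(r/\|z\|)^{\alpha}\}\le p_z(u,v)\le C_0\min\{1,(r/\|z\|)^{\alpha}\}.
\end{equation}
As $\alpha>d$, there is a constant $C$ such that, for all $u,v\ge1$,
\begin{equation}\label{eq:kernel}
\sum_{z\neq0}p_z(u,v)\le C_0\Big(|B^2_r(0)|+r^\alpha\sum_{\|z\|>r}\|z\|^{-\alpha}\Big)\le Cr^d=Cuv.
\end{equation}

Let $\CP_n$ be the set of self-avoiding paths $(x_0,\dots,x_n)$ in the graph with $x_0=0$, and define
\[
A_n:=\sum_{(x_0,\dots,x_n)\in\CP_n}U_{x_0}\cdots U_{x_n}\quad(n\ge0),\qquad A_{-1}:=1.
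\]
The nearest-neighbour edges ensure that $A_n\ge1$.

\begin{proposition}[Double-exponential growth]\label{prop:growth}
For every $b>\xi$ there is an a.s.\ finite random variable $Y>0$, determined by the graph and its vertex-weights, such that $A_n\le\exp\{Yb^n\}$ for all $n\ge0$.
\end{proposition}

We compare $A_n$ to a sum in which the large vertex-weights are discounted.

\begin{lemma}[Discounted path sums]\label{lem:T}
For $\theta\in(0,\gamma-1)$ and $n\ge0$, let
\[
T_n:=\sum_{(x_0,\dots,x_n)\in\CP_n}(U_{x_0}\cdots U_{x_{n-1}})^{\theta-1}\,U_{x_n}^{\theta}.
\]
There is a constant $K<\infty$ such that $\Ev[T_n]\le K^{n+1}$ for all $n\ge0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:growth} subject to Lemma \ref{lem:T}]
Take $\theta:=1/b<\gamma-1<1$. Every path in $\CP_n$ satisfies $U_{x_0}\cdots U_{x_{n-1}}\le A_{n-1}$. Since $t\mapsto t^\theta$ is subadditive,
\begin{equation}\label{eq:key}
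A_n^\theta\le\sum_{(x_0,\dots,x_n)\in\CP_n}(U_{x_0}\cdots U_{x_n})^{\theta}\le A_{n-1}T_n.
\end{equation}
By induction, all $A_n$ are a.s.\ finite. Taking logarithms and multiplying by $\theta^n$ gives
\[
\theta^{n+1}\log A_n-\theta^n\log A_{n-1}\le\theta^n\log(1+T_n).
\]
The left-hand side telescopes, so
\[
\log A_n\le Yb^n,\qquad\text{where}\qquad Y:=b\sum_{k\ge0}\theta^k\log(1+T_k).
\]
By Jensen's inequality, $\Ev[Y]\le b\sum_{k\ge0}\theta^k\log(1+K^{k+1})<\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:T}]
Let $X_0,\dots,X_n$ be i.i.d.\ copies of $U$. For any distinct $x_0,\dots,x_n$, the vector $(U_{x_0},\dots,U_{x_n})$ has the law of $(X_0,\dots,X_n)$, and given this vector the $n$ edges $\{x_{i-1},x_i\}$ are present independently. We sum over the increments $z_i=x_i-x_{i-1}$, and then drop the requirement that the $x_i$ be distinct. By \eqref{eq:kernel},
\begin{align*}
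\Ev[T_n]&\le\Ev\Big[(X_0\cdots X_{n-1})^{\theta-1}X_n^\theta\prod_{i=1}^n\sum_{z_i\ne0}p_{z_i}(X_{i-1},X_i)\Big]\\
&\le C^n\,\Ev\Big[(X_0\cdots X_{n-1})^{\theta-1}X_n^\theta\prod_{i=1}^nX_{i-1}X_i\Big]
=C^n\,\Ev[U^\theta]\,\Ev[U^{1+\theta}]^n.
\end{align*}
Both moments are finite by \eqref{eq:tail}, because $1+\theta<\gamma$.
\end{proof}

For $n\ge1$, let $\CE_n$ be the set of edges between $\Delta B^G_{n-1}(0)$ and $\Delta B^G_n(0)$. Each of them is the last edge of a path in $\CP_n$, and each vertex of $B^G_n(0)$ is the endpoint of a path in $\CP_j$ for some $j\le n$. Since all vertex-weights are at least one, Proposition \ref{prop:growth} shows that, a.s.\ for all $n\ge1$,
\begin{equation}\label{eq:growth}
|\CE_n|\le\exp\{Yb^n\}\qquad\text{and}\qquad \max_{y\in B^G_n(0)}U_y\le\exp\{Yb^n\}.
\end{equation}
In particular, the balls $B_n^G(0)$ are a.s.\ finite.

\section{Nested balls and greedy paths}\label{s:greedy}
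All our bounds on passage times will be expressed through one function,
\[
Q(t):=\int_0^tf(s)\,\mathrm ds,\qquad\text{where}\qquad f(s):=\Finv\big(\exp\{-\e^s\}\big).
\]
The function $f$ is finite, non-negative and non-increasing on $\R$. Hence $Q(t)\uparrow\mathbf I(L)$ as $t\to\infty$, and for $s,t\ge0$ and $\rho\ge1$,
\begin{equation}\label{eq:Q}
|Q(t)-Q(s)|\le f(0)|t-s|,\qquad Q(t)\le Q(\rho t)\le\rho\, Q(t).
\end{equation}

\begin{claim}\label{claim:sum}
For fixed $c>0$ and $\beta>1$,
\[
\sum_{k=1}^n\Finv\big(\exp\{-c\beta^k\}\big)=\frac{Q(n\log\beta)}{\log\beta}+O(1).
\]
\end{claim}

\begin{proof}
The $k$th term is $f(k\log\beta+\log c)$. By monotonicity, the sum is within $f(\log c)$ of $(\log\beta)^{-1}\int_{\log c}^{n\log\beta+\log c}f(s)\,\mathrm ds$. Shifting the interval to $[0,n\log\beta]$ changes the integral by at most $|\log c|\,f(-|\log c|)$.
\end{proof}

We next look for a path of short edges along which the vertex-weights grow almost as fast as \eqref{eq:growth} permits. Fix $a\in(1,\xi)$, so that $\delta:=(1+a-a\gamma)/3>0$. For $k\ge0$, set
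\[
u_k:=\exp\{a^k\},\qquad t_k:=\Finv(u_k^{-\delta}),\qquad r_k:=\tfrac12(u_ku_{k+1})^{1/d},\qquad \Lambda_k:=B^2_{r_k}(0).
\]
Theorem \ref{thm:main} uses part (ii) of the next lemma only with $y=y'$.

\begin{lemma}[Short edges to larger hubs]\label{lem:hubs}
Almost surely there is a $k_0$ such that, for all $k\ge k_0$:
\begin{enumerate}
\item[(i)] some $y\in\Lambda_k$ has $U_y>u_k$;
\item[(ii)] whenever $y,y'\in\Lambda_k$ have $U_y,U_{y'}>u_k$, some $z\in\Lambda_k$ with $U_z>u_{k+1}$ is joined to both $y$ and $y'$ by edges of edge-weight at most $t_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $u_{k+1}=u_k^a$ and $|\Lambda_k|=u_k^{1+a+o(1)}$. By \eqref{eq:tail}, (i) fails with probability at most $\exp\{-u_k^{1+a-\gamma+o(1)}\}$, where $1+a-\gamma>0$.

For (ii), fix $y,y'\in\Lambda_k$ and condition on values $U_y,U_{y'}>u_k$. The vertices $z\in\Lambda_k\setminus\{y,y'\}$ then have the required property independently of each other. If $U_z>u_{k+1}$, then $\|y-z\|^d\le u_ku_{k+1}\le U_yU_z$. In that case, by \eqref{eq:p} and \eqref{eq:quantile}, the edge $\{y,z\}$ is present and has edge-weight at most $t_k$ with probability at least $c_0u_k^{-\delta}$. The same holds for $\{y',z\}$. So each $z$ succeeds with probability at least
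\[
\Pv(U>u_{k+1})\,(c_0u_k^{-\delta})^2=u_k^{-a\gamma-2\delta+o(1)}.
\]
Since $1+a-a\gamma-2\delta=\delta$, a union bound over $y,y'$ shows that (ii) fails with probability at most $|\Lambda_k|^2\exp\{-u_k^{\delta+o(1)}\}$. Both failure probabilities are summable in $k$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{corollary}[Greedy path]\label{cor:greedy}
Almost surely there are vertices $y_k\in\Lambda_{k-1}$, $k>k_0$, with
\[
U_{y_k}>u_k\qquad\text{and}\qquad\dL(0,y_k)\le\frac{Q(k\log a)}{\log a}+O(1).
\]
\end{corollary}

\begin{proof}
Take $y_{k_0}\in\Lambda_{k_0}$ from (i). Given $y_k\in\Lambda_k$, apply (ii) with $y=y'=y_k$ to obtain $y_{k+1}\in\Lambda_k\subseteq\Lambda_{k+1}$. Then $\dL(0,y_k)\le\dL(0,y_{k_0})+\sum_{j=k_0}^{k-1}t_j$. The first term is finite because the graph is connected. The sum is bounded by Claim \ref{claim:sum} with $c=\delta$ and $\beta=a$.
\end{proof}

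\section{`Explosive' and `conservative' proofs}\label{s:main}
By translation invariance it suffices to treat $x=0$, and we write $M_n:=M_n(0)$ and $\tau_n:=\tau_n(0)$. The graph distance from the origin changes by at most one along an edge. Hence a path from $0$ to a vertex outside $B^G_{n-1}(0)$ visits $\Delta B^G_n(0)$, and uses an edge from each of the disjoint sets $\CE_1,\dots,\CE_n$. Both parts of Theorem \ref{thm:main} follow from the next estimate, which holds for every $L$.

\begin{proposition}\label{prop:sandwich}
Let $1<a<\xi<b$. Almost surely,
\begin{equation}\label{eq:sandwich}
\frac{Q(n\log b)}{\log b}-O(1)\le M_n\le\frac{Q(n\log b)}{\log a}+O(1).
\end{equation}
\end{proposition}

\begin{proof}
Let $Y$ be as in \eqref{eq:growth}.

\emph{Upper bound.} Let $k$ be the least integer above $k_0$ with $a^k\ge Yb^n$, so that $k\log a=n\log b+O(1)$. The vertex $y_k$ of Corollary \ref{cor:greedy} has $U_{y_k}>\exp\{Yb^n\}$. By \eqref{eq:growth} it lies outside $B_n^G(0)$, and so $M_n\le\dL(0,y_k)$. Now use Corollary \ref{cor:greedy} and the first inequality in \eqref{eq:Q}.

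\emph{Lower bound.} Condition on the graph and its vertex-weights. This fixes $Y$ and the sets $\CE_k$, and leaves the edge-weights i.i.d. By \eqref{eq:quantile} and \eqref{eq:growth}, the conditional probability that some $e\in\CE_k$ has $L_e<\Finv(\exp\{-2Yb^k\})$ is at most $\exp\{-Yb^k\}$. By the Borel--Cantelli lemma, this a.s.\ happens for only finitely many $k$. Therefore
\[
M_n\ge\sum_{k=1}^n\min_{e\in\CE_k}L_e\ge\sum_{k=1}^n\Finv\big(\exp\{-2Yb^k\}\big)-O(1),
\]
and Claim \ref{claim:sum} with $c=2Y$ and $\beta=b$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sequences $M_n$ and $\tau_n$ are non-decreasing. If $t>M_n$, then $B^L_t(0)$ contains a path with at least $n+1$ distinct vertices. If $t<M_n$, then $B^L_t(0)$ is contained in the finite set $B^G_{n-1}(0)$. Thus
\[
\tau_{n+1}\le M_n\le\tau_{|B^G_{n-1}(0)|+1},
\]
and the two sequences a.s.\ have the same limit $V_0\in[0,\infty]$.

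\emph{Explosive part.} If $\mathbf I(L)<\infty$, then $Q$ is bounded, and \eqref{eq:sandwich} gives $V_0<\infty$ a.s.

\emph{Conservative part.} If $\mathbf I(L)=\infty$, then $Q(t)\to\infty$, and \eqref{eq:sandwich} gives $V_0=\infty$ a.s. By Claim \ref{claim:sum}, $S_n=Q(n\log\xi)/\log\xi+O(1)$. We divide \eqref{eq:sandwich} by $S_n$, and apply \eqref{eq:Q} with $t=n\log\xi$ and $\rho=\log b/\log\xi$. This shows that a.s.
\[
\frac{\log\xi}{\log b}\le\liminf_{n\to\infty}\frac{M_n}{S_n}\le\limsup_{n\to\infty}\frac{M_n}{S_n}\le\frac{\log b}{\log a}.
\]
Letting $a\uparrow\xi$ and $b\downarrow\xi$ along sequences, we obtain $M_n/S_n\to1$ a.s.
\end{proof}

\section{Distances in the conservative case}\label{s:dist}
To separate the neighbourhoods of two vertices we need to know how far they extend in space. The argument of Section \ref{s:sums} gives this too, once the path sums record the lengths of the steps.

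\begin{lemma}[Maximal displacement]\label{lem:displacement}
For every $b>\xi$, a.s.\ $B^G_n(0)\subseteq B^2_{\exp\{b^n\}}(0)$ for all large $n$.
\end{lemma}

\begin{proof}
Choose $\theta\in(1/b,\gamma-1)$, and then $\eta\in(0,\alpha-d)$ such that $s:=1+\theta+\eta/d<\gamma$. Splitting the sum at $\|z\|=r$ as in \eqref{eq:kernel}, and enlarging $C$ if necessary, we get
\begin{equation}\label{eq:kernel2}
\sum_{z\ne0}\|z\|^\eta p_z(u,v)\le Cr^{d+\eta}=C(uv)^{1+\eta/d}.
\end{equation}
Define $\widetilde A_n$ by multiplying each term of $A_n$ by $\prod_{i=1}^n\|x_i-x_{i-1}\|^\eta$. Define $\widetilde T_n$ by multiplying each term of $T_n$ by $\|x_n-x_{n-1}\|^\eta$ only. Here $\widetilde A_{-1}:=1$ and $\widetilde T_0:=T_0$.

For $n\ge1$, a term of $\widetilde A_n$ has the form $w\,U_{x_n}\|x_n-x_{n-1}\|^\eta$, where $U_{x_0}\cdots U_{x_{n-1}}\le w\le\widetilde A_{n-1}$, since all steps have length at least one. As $w^\theta=w\cdot w^{\theta-1}$, its $\theta$th power is at most $\widetilde A_{n-1}$ times the corresponding term of $\widetilde T_n$. Hence, as in \eqref{eq:key}, $\widetilde A_n^\theta\le\widetilde A_{n-1}\widetilde T_n$ for all $n\ge0$.

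In the proof of Lemma \ref{lem:T}, use \eqref{eq:kernel2} for the sum over $z_n$. This raises the exponents of $X_{n-1}$ and $X_n$ by $\eta/d$, so $\Ev[\widetilde T_n]\le C^n\Ev[U^s]^{n+1}$. Telescoping as before gives $\widetilde A_n\le\exp\{\widetilde Y\theta^{-n}\}$ for all $n$, with $\widetilde Y$ positive and a.s.\ finite. Every vertex of $B^G_n(0)$ is therefore reached in at most $n$ steps, each of length at most $\exp\{\widetilde Y\theta^{-n}/\eta\}$. Since $1/\theta<b$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
Put $h:=\log\log\|x\|$. Then $Q(h)\to\infty$, and $S_{N(x)}=Q(h)/\log\xi+O(1)$ by Claim \ref{claim:sum} and \eqref{eq:Q}. It is thus enough to show that, for all $1<a<\xi<b$ and $\varepsilon>0$, whp as $\|x\|\to\infty$,
\begin{equation}\label{eq:dist}
(2-3\varepsilon)\frac{Q(h)}{\log b}\le\dL(0,x)\le(2+3\varepsilon)\frac{Q(h)}{\log a}.
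\end{equation}
We only intersect events that hold whp, so no independence between the neighbourhoods of $0$ and $x$ is required.

\emph{Upper bound.} Let $k\ge1$ be the least integer with $r_{k-1}\ge\|x\|$, so that $k\log a=h+O(1)$. By Corollary \ref{cor:greedy} and \eqref{eq:Q}, whp there is a $y\in\Lambda_{k-1}$ with $U_y>u_k$ and $\dL(0,y)\le(1+\varepsilon)Q(h)/\log a$. By translation invariance, whp there is also a $y'\in x+\Lambda_{k-1}$ with $U_{y'}>u_k$ and the same bound on $\dL(x,y')$. For large $\|x\|$ we have $r_k\ge2r_{k-1}$, so both $y$ and $y'$ lie in $\Lambda_k$. Since whp $k\ge k_0$, Lemma \ref{lem:hubs}(ii) gives $\dL(y,y')\le2t_k\le2t_0$. The triangle inequality yields the upper bound in \eqref{eq:dist}.

\emph{Lower bound.} Let $n:=\lfloor h/\log b\rfloor-1$, so that $\exp\{b^n\}\le\|x\|^{1/b}<\|x\|/2$ for large $\|x\|$. By Lemma \ref{lem:displacement} and translation invariance, whp $B^G_n(0)$ and $B^G_n(x)$ are disjoint. On this event, consider any path from $0$ to $x$. It stays in $B^G_n(0)$ until its first visit to $\Delta B^G_n(0)$, and in $B^G_n(x)$ after its last visit to $\Delta B^G_n(x)$. These two segments are disjoint, so
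\[
\dL(0,x)\ge M_n(0)+M_n(x).
\]
Finally, $n\log b=h+O(1)$. By \eqref{eq:sandwich}, \eqref{eq:Q} and translation invariance, each of the two terms is whp at least $(1-\varepsilon)Q(h)/\log b$. This proves \eqref{eq:dist}.
\end{proof}

\end{document}
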